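\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\p}{{\mathfrak{p}}}
\newcommand{\HH}{{\mathbf{H}}}
\newcommand{\Fb}{{\overline{F}}}
\newcommand{\Lb}{{\overline{L}}}

\title{Orthogonal Stability from the Group Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract.}
Nebe and Parker proved that an orthogonal character of a finite group
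(ordinary or modular) determines the discriminant of the invariant quadratic
forms, as a class over the character field, if it has no constituent of odd
degree and indicator $+$. We give a short elementary proof that is valid over
all fields. The discriminant is read off from one coefficient of a polynomial
that visibly depends only on the character.
\\
MSC: 20C15; 20C20; 11E04.
\\
{\sc keywords:} orthogonal discriminant; group determinant; Pfaffian;
Arf invariant.

\section{Introduction}

The character of a representation $\rho$ of a finite group $G$ determines its
composition factors, but in general neither the module nor its invariant
quadratic forms. The main theorem of Nebe and Parker
\cite[Theorem 5.13]{NP} says that the discriminant of these forms is
nevertheless determined if the character is \emph{orthogonally stable}.
Moreover the discriminant is then defined over the character field, even when
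no representation over that field affords the character.

The proof in \cite{NP} has two parts. Over finite fields it passes to the
anisotropic kernel, splits this into simple modules, and treats these
according to their indicators by means of Hermitian forms and restriction of
scalars. In characteristic not $2$ it follows \cite{Nebe} and constructs a
skew element of the group algebra over the prime field that acts invertibly.
The construction goes through the Wedderburn components of that algebra and
the types of their involutions, and it needs the existence of skew units in
central simple algebras \cite[Corollary 2.8]{KMRT}. The later treatment in
\cite{Hoyer} uses the same method.

We show here that neither the decomposition of the quadratic module nor the
theory of algebras with involution is needed. The polynomial
$\det(\sum_g t_g\rho(g))$, which goes back to Frobenius' group determinant,
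depends only on the character and has its coefficients in the character field.
It remains to find the discriminant in it.
\begin{itemize}
\item In characteristic not $2$ the discriminant is, up to sign, the leading
coefficient of the determinant of the \emph{generic} skew element. We only
have to know that this determinant is non-zero. That can be checked over an
algebraically closed field, one constituent at a time.
\item In characteristic $2$ there is a set $E\subseteq G$ of odd cardinality
whose sum kills the module. Expanding the equation
$Q(\sum_{g\in E}gv)=0$ gives $Q(v)=B(v,\ell v)$, where $B$ is the polarisation
of $Q$ and $\ell\in\F_2G$ depends only on $G$. The Arf invariant is then given
by a coefficient of the characteristic polynomial of $\ell$.
\end{itemize}

Several ingredients are known. Computing a discriminant as the determinant of
a skew element is the idea of \cite{KPS}, and it was applied to characters in
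\cite{Nebe} and \cite{NP}. Lemma \ref{arf} is the split case of the
description of the Arf invariant in \cite{Tits} and \cite[\S 7]{KMRT}; we
include a proof. In characteristic $2$, an invariant quadratic form on a module
without trivial quotient is known to be determined by its polarisation (see
\cite[Lemma 12]{GM}), and idempotents were used to study such forms in
\cite{GW}. What we add is the use of the leading coefficient in place of a
skew unit, and the element $\ell$.

\section{Overview of the paper}

Section \ref{qf} recalls the discriminant algebra and proves the formula for
the Arf invariant. The main theorem is Theorem \ref{main}. Its proof consists
of Lemmas \ref{arf} and \ref{theta} together with Subsections \ref{odd} and
\ref{even}, and it uses no result of \cite{NP} or \cite{Nebe}.

The remaining sections are not needed for this proof. Section \ref{compl}
recovers two further results of \cite{NP}, the compatibility with reduction
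modulo a prime and the converse of the main theorem. Section \ref{ex} gives an
example.

\section{Quadratic forms}\label{qf}

Let $Q$ be a quadratic form on an $n$-dimensional vector space $V$ over a
field $L$. We assume that its polarisation $B(v,w)=Q(v+w)-Q(v)-Q(w)$ is
non-degenerate, and write $B$ also for a Gram matrix. If $\Char(L)\neq2$ then
the \emph{discriminant algebra} of $Q$ is
$$\D(Q):=L[X]/\bigl(X^2-(-1)^{\binom n2}\det B\bigr).$$
If $\Char(L)=2$ then $n=2m$ and $V$ has a basis $v_1,\ldots,v_{2m}$ with
$B(v_{i'},v_j)=\delta_{ij}$, where $i'=i\pm m$ is the partner of $i$. The
\emph{Arf invariant} of $Q$ is the class of $\sum_{i\le m}Q(v_i)Q(v_{i'})$
modulo $\wp(L):=\{a^2+a\mid a\in L\}$. It does not depend on the basis, and
$$\D(Q):=L[X]/(X^2+X+b)$$
for any representative $b$ (see \cite[Section 10]{Kneser}).

For $f\in\End(V)$ write
$\det(T-f)=T^n-s_1(f)T^{n-1}+s_2(f)T^{n-2}-\cdots$.

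\begin{lemma}\label{arf}
Let $\Char(L)=2$ and let $f\in\End(V)$ satisfy $Q(v)=B(v,fv)$ for all
$v\in V$. Then $s_2(f)+\binom m2$ represents the Arf invariant of $Q$.
\end{lemma}

\begin{proof}
The matrix of $f$ has entries $f_{ij}=B(v_{i'},fv_j)$. The hypothesis and its
polarisation $B(v,w)=B(v,fw)+B(w,fv)$ give
$$f_{i'i}=Q(v_i)\quad\text{and}\quad f_{ij}+f_{j'i'}=\delta_{ij}.$$
We have $s_2(f)=\sum_{i<j}f_{ij}f_{ji}+\sum_{i<j}f_{ii}f_{jj}$. In the first
sum the terms for $\{i,j\}$ and $\{i',j'\}$ are equal, so they cancel unless
$j=i'$. This leaves $\sum_{i\le m}Q(v_i)Q(v_{i'})$. The second sum is the
coefficient of $T^{2m-2}$ in
$$\prod_{i\le m}(T+f_{ii})(T+f_{ii}+1)=\prod_{i\le m}(T^2+T+f_{ii}^2+f_{ii}),$$
which lies in $\binom m2+\wp(L)$.
\end{proof}

\section{Characters}\label{chars}

Let $G$ be a finite group, $F$ a prime field and $\Fb$ its algebraic closure.
A \emph{character} $\chi$ is an ordinary character if $F=\Q$ and a Brauer
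character if $F=\F_p$. It corresponds to a list $\sigma_1,\ldots,\sigma_r$ of
irreducible matrix representations over $\Fb$, its \emph{constituents}, which
is unique up to order and equivalence. The \emph{character field} $K$ is the
fixed field of the stabiliser of this list in $\Gal(\Fb/F)$. (For $F=\Q$ it is
the field generated by the values of $\chi$. For $F=\F_p$ it is the residue
field of that number field at a prime above $p$.) A representation $\rho$ over
a field $L\supseteq K$ \emph{affords} $\chi$ if its composition factors over
$\Lb\supseteq\Fb$ are $\sigma_1,\ldots,\sigma_r$.

\subsection{The group determinant of a character}

Take indeterminates $t_g$ for $g\in G$ and put
$$x:=\sum_{g\in G}t_g\,g,\qquad
\Theta_\chi(x):=\prod_{i=1}^r\det\sigma_i(x).$$
For another element $a=\sum a_gg$ of a group ring, $\Theta_\chi(a)$ denotes
the result of substituting $a_g$ for $t_g$. We put $a^*:=\sum a_gg^{-1}$.

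\begin{lemma}\label{theta}
The polynomial $\Theta_\chi(x)$ has coefficients in $K$, and it equals
$\det\rho(x)$ for every representation $\rho$ affording $\chi$.
\end{lemma}

\begin{proof}
The group $\Gal(\Fb/K)$ permutes the factors $\det\sigma_i(x)$, and $K$ is
perfect. Over $\Lb$ the representation $\rho$ is equivalent to a block
triangular one with diagonal blocks $\sigma_1,\ldots,\sigma_r$.
\end{proof}

\subsection{Orthogonally stable characters}

An \emph{orthogonal module} $(V,Q)$ is an $LG$-module $V$ with a
non-degenerate $G$-invariant quadratic form $Q$. A character is
\emph{orthogonal} if some orthogonal module affords it. An irreducible
character has \emph{indicator $+$} if it is orthogonal or trivial.

\begin{definition}[\cite{NP}]
An orthogonal character is \emph{orthogonally stable} if none of its
constituents has odd degree and indicator $+$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.13]{NP}}]\label{main}
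Let $\chi$ be an orthogonally stable ordinary or Brauer character with
character field $K$. Then there is a quadratic $K$-algebra $\D(\chi)$ such that
$$\D(Q)\cong L\otimes_K\D(\chi)$$
for every field $L\supseteq K$ and every orthogonal $LG$-module $(V,Q)$
affording $\chi$.
\end{theorem}

Like the definition of $\D(Q)$, the proof has two cases. In both of them
$\rho$ denotes the representation of $G$ on $V$.

\subsection{Proof of Theorem \ref{main} for characteristic $\neq2$}\label{odd}

We use the theorem of Burnside, Frobenius and Schur \cite[\S 27]{CR}: for
pairwise non-isomorphic simple $\Fb G$-modules $S_i$ the map
$\Fb G\to\bigoplus_i\End_{\Fb}(S_i)$ is surjective.

\begin{lemma}\label{nonzero}
The polynomial $P_\chi:=\Theta_\chi(x-x^*)\in K[t_g\mid g\in G]$ is non-zero.
\end{lemma}

\begin{proof}
It suffices to find, for each constituent $\sigma$ separately, some
$a\in\Fb G$ for which $\sigma(a-a^*)$ is invertible.

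If $\sigma$ is not self-dual, let $a$ act as $1$ in $\sigma$ and as $0$ in its
dual. Then $\sigma(a^*)=0$, so $\sigma(a-a^*)=1$.

If $\sigma$ is self-dual, it fixes a non-degenerate bilinear form, whose Gram
matrix satisfies $C^{tr}=\pm C$ by Schur's lemma. The degree of $\sigma$ is
even, by hypothesis if $C$ is symmetric and automatically otherwise. So we may
choose $a$ with
$$C\sigma(a)=Y:=\begin{pmatrix}0&I\\0&0\end{pmatrix},$$
the four blocks being square. Then $C\sigma(a^*)=\sigma(a)^{tr}C=\pm Y^{tr}$,
and $C\sigma(a-a^*)=Y\mp Y^{tr}$ is invertible.
\end{proof}

\begin{proof}[Proof of the theorem]
Order the monomials in the $t_g$ lexicographically, so that the leading
coefficient of a product is the product of the leading coefficients. Let
$c_\chi\in K^\times$ be the leading coefficient of $P_\chi$.

Since $B\rho(g^{-1})=(B\rho(g))^{tr}$, the matrix $B\rho(x-x^*)$ is
skew-symmetric. By Lemma \ref{theta} its determinant is $\det(B)P_\chi\neq0$.
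So $\chi(1)=2m$ is even and the determinant is the square of the Pfaffian:
\begin{equation}\label{pf}
\det(B)\,P_\chi=\Pf\bigl(B\rho(x-x^*)\bigr)^2\quad\text{in }L[t_g\mid g\in G].
\end{equation}
Comparing leading coefficients gives $\det(B)\,c_\chi\in(L^\times)^2$. Hence
the theorem holds with
\[\D(\chi):=K[X]/\bigl(X^2-(-1)^mc_\chi\bigr).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main} for characteristic $2$}\label{even}

Choose $e\in\F_2G$ that acts as $1$ on the trivial module and as $0$ on all
other simple $\F_2G$-modules. This is possible by Wedderburn's theorem, applied
to $\F_2G$ modulo its radical. As $\F_2G$ is finite, we may replace $e$ by a
power and assume $e^2=e$. Every non-trivial simple $\Fb G$-module is a sum of
non-trivial simple $\F_2G$-modules (the scalar multiples of any one that it
contains), so it is killed by $e$ as well.

Write $e=\sum_{g\in E}g$. Then $|E|$ is odd, since $e$ acts as $1$ on the
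trivial module. Fix a total order on $G$ and put
$$\ell:=\sum_{g,h\in E,\ g<h}g^{-1}h\ \in\F_2G.$$

\begin{proof}[Proof of the theorem]
The trivial character is not a constituent of $\chi$. So the idempotent
$\rho(e)$ is zero on all composition factors of $\Lb\otimes V$, and hence it is
zero. For every $v\in V$ we get
$$0=Q(ev)=\sum_{g\in E}Q(gv)+\sum_{g,h\in E,\ g<h}B(gv,hv)=Q(v)+B(v,\ell v).$$
By Lemma \ref{arf} the Arf invariant of $Q$ is represented by
$b_\chi:=s_2(\rho(\ell))+\binom m2$, where $2m=\chi(1)$. By Lemma \ref{theta}
the characteristic polynomial of $\rho(\ell)$ is $\Theta_\chi(T-\ell)\in K[T]$.
So $b_\chi$ lies in $K$ and does not depend on $L$, $V$ or $Q$. Hence the
theorem holds with
\[\D(\chi):=K[X]/(X^2+X+b_\chi).\qedhere\]
\end{proof}

\section{Two complements}\label{compl}

\subsection{Reduction of orthogonal characters}

Let $\X$ be an ordinary orthogonal character with character field $K$, and let
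$\p$ be a prime of $K$ above $p$. Denote by $K_\p$ the completion, by $R$ its
valuation ring and by $k$ the residue field.

\begin{theorem}[{cf.\ \cite[Theorem 6.4]{NP}}]\label{red}
If the reduction $\chi$ of $\X$ modulo $\p$ is orthogonally stable, then so is
$\X$. In this case $\p$ is unramified in $\D(\X)$, and it splits if and only if
$k\otimes_{\F_p(\chi)}\D(\chi)\cong k\oplus k$.
\end{theorem}

\begin{proof}
Realise $\X$ by matrices $\rho(g)$ over the valuation ring of a finite
extension of $K_\p$. Lemma \ref{theta} shows that $\Theta_\X$ has coefficients
in $R$ and reduces to $\Theta_\chi$. Put $2m=\chi(1)$ and
$P_\X:=\Theta_\X(x-x^*)$.

We shall see in each case that $P_\X\neq0$. This implies that $\X$ is
orthogonally stable, as skew-symmetric matrices of odd size are singular. Then
\eqref{pf} gives $P_\X=c_\X\Pi^2$ for a polynomial $\Pi$ with leading
coefficient $1$. Being unique, $\Pi$ is fixed by all field automorphisms over
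$K$, so it has coefficients in $K$. By Hensel's lemma it then suffices to find
a monic quadratic $\varphi\in R[X]$ with
$K_\p[X]/(\varphi)\cong K_\p\otimes\D(\X)$ and
$k[X]/(\overline\varphi)\cong k\otimes\D(\chi)$.

Let $p$ be odd. Then $P_\X$ reduces to $P_\chi\neq0$. Rescaling $\Pi$ we write
$P_\X=u\Pi_0^2$, where $\Pi_0$ is a primitive polynomial over $R$ and
$u\in c_\X(K_\p^\times)^2$. By Gauss' lemma $u$ is a unit. So
$P_\chi=\overline u\,\overline{\Pi_0}^{\,2}$ and
$c_\chi\in\overline u(k^\times)^2$. Take $\varphi=X^2-(-1)^mu$.

Let $p=2$ and lift $e$ to an idempotent $\tilde e=\sum e_gg\in\Z_2G$. The
idempotent $\rho(\tilde e)$ reduces to zero, so it is zero. We have
$$\tilde e^*\tilde e=w+y+y^*\quad\text{with}\quad
w=\sum_g e_g^2\in\Z_2^\times,\quad y=\sum_{g<h}e_ge_h\,g^{-1}h.$$
So $\lambda:=-y/w$ is a lift of $\ell$ with $\rho(\lambda)+\rho(\lambda^*)=1$.
As $\X$ is self-dual, these two matrices have the same trace, namely $m$. All
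$s_i:=s_i(\rho(\lambda))$ lie in $R$, and
$$d:=\det\rho(\lambda^*-\lambda)=\det(1-2\rho(\lambda))
=1-2m+4s_2-8s_3+\cdots.$$
Since $(-1)^m(1-2m)\equiv1+4\binom m2\pmod 8$, we get $(-1)^md=1+4b$ with
$b\in R$ and $\overline b=b_\chi$. Now $d$ is a non-zero value of $P_\X$ at a
point with coordinates in $\Z_2$. So $P_\X\neq0$ and
$d\in c_\X(K_\p^\times)^2$. Take $\varphi=X^2+X-b$.
\end{proof}

\subsection{The converse of Theorem \ref{main}}

As in \cite{NP}, one varies the form on a constituent of odd degree.

\begin{theorem}[{cf.\ \cite[Theorem 5.15]{NP}}]
If an orthogonal character $\chi$ is not orthogonally stable, then no algebra
$\D(\chi)$ has the property in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Let $\psi$ be a constituent of odd degree and indicator $+$. In characteristic
$2$ it is the trivial character. Let $(V,Q)$ afford $\chi$ over an
algebraically closed field $L$. We show by induction on $\chi(1)$ that $(V,Q)$
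can be chosen to have a submodule $S$ affording $\psi$ with $Q(S)\neq0$. Let
$U\le V$ be a simple submodule.

If $Q(U)=0$, replace $V$ by $\HH(U)\perp U^\perp/U$, which has the same
character. Here $\HH(U)=U\oplus U^\vee$ carries the form $(u,f)\mapsto f(u)$.
If $U$ affords $\psi$, it has an invariant bilinear form that is not
alternating, and we take for $S$ the graph of the associated map $U\to U^\vee$.
Otherwise we apply induction to $U^\perp/U$.

If $Q(U)\neq0$ and $U$ affords $\psi$, take $S=U$. If $Q(U)\neq0$ and $U$ does
not afford $\psi$, then $B$ is non-zero on $U$. For otherwise $\Char(L)=2$ and
$Q$ is additive, hence injective, on $U$, so that $Q(gu)=Q(u)$ forces $U$ to be
trivial. Thus $V=U\perp U^\perp$, and we apply induction to $U^\perp$.

Now extend scalars to the rational function field $L(z)$, over which $\D(Q)$
is split. If $\Char(L)\neq2$ then $V=S\perp S^\perp$, and multiplying $Q$ by
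$z$ on $S$ gives an invariant form whose discriminant is the non-square $z$.
If $\Char(L)=2$ then $S=\langle v_1\rangle$ with $Q(v_1)=1$. The invariant form
$Q+zB(v_1,\cdot)^2$ has polarisation $B$, and a symplectic basis beginning with
$v_1$ shows that its Arf invariant is $z\notin\wp(L(z))$. In both cases there
are two invariant forms with different discriminant algebras.
\end{proof}

\section{An example}\label{ex}

Let $G=\langle g\rangle$ have order $5$ and let $\X$ be the sum of its four
non-trivial irreducible characters, so $m=2$. With $t_g$ as the first variable,
$c_\X=\det\rho(g-g^{-1})=5$ and $\D(\X)=\Q[\sqrt5]$.

For the reduction $\chi$ modulo $2$ we have $E=G$. The order
$1<g<\cdots<g^4$ gives $\ell=g^2+g^4$, with characteristic polynomial
$T^4+T+1$. So $b_\chi=0+\binom22=1$ and $\D(\chi)=\F_4$. This agrees with
Theorem \ref{red}, since $2$ is inert in $\Q[\sqrt5]$.

\begin{thebibliography}{99}

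\bibitem{CR} C. W. Curtis, I. Reiner, \emph{Representation theory of finite
groups and associative algebras.} Interscience (1962).

\bibitem{GM} R. Gow, J. Murray, Self-dual modules in characteristic two and
normal subgroups. arXiv:2007.02636.

\bibitem{GW} R. Gow, W. Willems, Quadratic geometries, projective modules, and
idempotents. J. Algebra {\bf 160} (1993) 257--272.

\bibitem{Hoyer} L. Hoyer, Orthogonal determinants of $\GL_n(q)$.
arXiv:2412.10797.

\bibitem{Kneser} M. Kneser, \emph{Quadratische Formen.} Springer (2002).

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The book
of involutions.} AMS Colloquium Publications {\bf 44} (1998).

\bibitem{KPS} M.-A. Knus, R. Parimala, R. Sridharan, On the discriminant of an
involution. Bull. Soc. Math. Belg. S\'er. A {\bf 43} (1991) 89--98.

\bibitem{Nebe} G. Nebe, Orthogonal determinants of characters. Arch. Math.
{\bf 119} (2022) 19--26.

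\bibitem{NP} G. Nebe, R. Parker, Orthogonal stability. J. Algebra {\bf 614}
(2023) 362--391.

\bibitem{Tits} J. Tits, Formes quadratiques, groupes orthogonaux et alg\`ebres
de Clifford. Invent. Math. {\bf 5} (1968) 19--41.

\end{thebibliography}
\end{document}
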